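# Exact Parameter Constraints on the Quantum Improved Regular Kerr Black Hole and the Degeneracy of Its Shadow Diameters with Kerr

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum improved regular Kerr (QIRK) black hole has a running Newton coupling labelled by an even exponent $p\ge4$ and a dimensionless quantum parameter $w$. Its observational constraints have been obtained numerically for $p=4,6$ and a few inclinations. We treat all exponents, spins and inclinations analytically. We find in closed form the parameter region that has a horizon and no closed timelike curves (CTCs). We prove that the largest and smallest diameters of every QIRK shadow are exactly those of a single Kerr black hole of the same mass, and we give the optimal ranges of the diameters and area. We also prove that, at fixed accretion rate, the power of a thin disk strictly increases with $w$. Since all QIRK black holes share one coupling constant, a horizon in Sgr A\* implies $w<4.3\times10^{-30}$ for M87\*, whereas the earlier bounds were of order one. M87\* can then be free of CTCs only if its dimensionless spin is below $5\times10^{-8}$.

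## I. Introduction

The interior of a Kerr black hole contains a ring singularity and closed timelike curves (CTCs) [1]. Asymptotic safety suggests removing such defects by replacing the Newton constant with a running coupling that vanishes at short distances [2].

Chen, Chen, Ishibashi and Ohta [3] chose the running so that the first law of thermodynamics holds. Their quantum improved regular Kerr (QIRK) black hole has finite curvature invariants. They also gave an approximate sufficient condition for the absence of CTCs.

Shadows of rotating regular and renormalization group improved black holes have been computed for many models [4–7]. Numerical studies show that they can be hard to distinguish from Kerr shadows [4], and exact coincidence occurs for special metrics whose critical impact parameters reduce to those of Kerr [8]. Recent analytic work gives first-order deviations from Kerr at any inclination [9] and describes radial turning points by conics on the screen [10].

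The closest work is that of Cao, Li and Liu [11], who located the viable QIRK parameter region numerically. They found that the quantum correction dims the image of a thin disk with a prescribed emissivity. For $p=4,6$ and selected inclinations, they used Event Horizon Telescope (EHT) data on M87\* and Sgr A\* [12,13] to select a band of parameters in which $w$ can be of order one.

We obtain four results, valid for every even $p\ge4$, without expanding in the spin or in $w$.

1. The viable parameter region is given in closed form, Eq. (2.11).
2. Every QIRK shadow has the same two principal diameters as a subextremal Kerr shadow of the same mass, Eq. (5.2). Its diameters and area obey the optimal bounds (5.1).
3. The radiative efficiency of a thin disk strictly increases with $w$, Eq. (4.6).
4. The constraint on $w$ for M87\* improves by about thirty orders of magnitude, Eq. (5.4). The CTC-free region is excluded unless M87\* is essentially nonrotating, Eq. (6.3).

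Section II determines the parameter region, Section III studies null geodesics, and Section IV treats the disk. Sections V and VI derive the observational constraints, and Section VII concludes.

## II. Quantum Improved Regular Kerr Black Hole

The QIRK metric is [3]

$$ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}(a\,dt-P\,d\varphi)^2,$$

where $P=r^2+a^2$, $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=P-2GMr$, and

$$G=G_0\frac{(Mr)^pP}{(Mr)^pP+\widetilde\omega G_0}.$$

Regularity requires $p$ to be even and at least 4 [3]. The constant $\widetilde\omega>0$ belongs to the theory and is the same for all black holes.

We measure lengths in units of $G_0M$, measure $G$ in units of $G_0$, and take $a\ge0$. The geometry then depends on $a$, $p$ and

$$w=\frac{\widetilde\omega}{G_0^{\,p+1}M^{2p+2}}.\tag{2.1}$$

Reference [11] writes $\widetilde\omega$ for this quantity too. We keep the symbols apart because $w$ depends on the mass.

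### A. Horizon Existence and the Exterior Geometry

The radial function factorizes:

$$G=\frac{r^pP}{r^pP+w},\qquad \Delta=P\,\frac{w-r^p(2r-P)}{w+r^pP}.\tag{2.2}$$

Since $2r-P=1-a^2-(r-1)^2$, a horizon requires $a<1$. The function $r^p(2r-P)$ is strictly log-concave where it is positive. Its maximum is at the larger root $r_c$ of $(p+2)r^2-2(p+1)r+pa^2=0$. A horizon therefore exists if and only if $w\le w_c$, where

$$w_c=\frac2p\,r_c^{p+1}(r_c-1),\qquad r_c=\frac{p+1+\sqrt{(p+1)^2-p(p+2)a^2}}{p+2}.\tag{2.3}$$

Here $1<r_c\le2(p+1)/(p+2)$. The event horizon $r_+\ge r_c$ moves strictly inward as $w$ grows.

We need three properties of the exterior $r\ge r_+$. First, $P(r_c)=2r_c(p+1-r_c)/p$, and $P/(2r)$ increases for $r>1$. Hence

$$P_+\equiv P(r_+)\ge2+\frac2p(r_c-1)(p-r_c)>2,\qquad G(r)\ge\frac{P_+}{2r_+}\ge\frac{p+1-r_c}{p}\ge\frac56.\tag{2.4}$$

Second, set $n=p+2r^2/P$. Then $n\ge4$, $0\le rn'\le1$ and $rG'=nG(1-G)$. With (2.4),

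$$r(rG)''=G(1-G)\left[n+rn'-n^2(2G-1)\right]<0.\tag{2.5}$$

Thus $G''<0$, and $(rG)'$ is positive and decreasing. Because $d\Delta/dP=1-(rG)'/r$, it follows that *$\Delta$ is a strictly convex function of $P$*.

Third,

$$\frac{d\ln[r^2(1-G^2)]}{d\ln r}=2-\frac{2nG^2}{1+G}\le2-\frac{100}{33}<0.\tag{2.6}$$

### B. Absence of Closed Timelike Curves

We work in the ingoing extension, with $-\infty<r<\infty$ and $\Sigma\ne0$, and adapt Carter's argument for Kerr [1]. With $\Pi=P^2-a^2\Delta\sin^2\theta$,

$$g_{\varphi\varphi}=\frac{\Pi\sin^2\theta}{\Sigma},\qquad g^{tt}=-\frac{\Pi}{\Sigma\Delta}.\tag{2.7}$$

Where $\Delta>0$, the function $\Pi$ is smallest on the equator. There it equals $r^2P+2a^2rG$, which is nonnegative for $r\ge0$. For $r=-u<0$,

$$\Pi\big|_{\theta=\pi/2}=\frac{u^2P}{u^pP+w}\left\{w-u^{p-1}\left[a^2(2-u)-u^3\right]\right\}.\tag{2.8}$$

Define

$$w_m(a)=\max_{u\ge0}\;u^{p-1}\left[a^2(2-u)-u^3\right].\tag{2.9}$$

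The maximizer is the unique nonnegative root of $(p+2)u^3+pa^2u=2(p-1)a^2$. This gives

$$a^2=\frac{(p+2)u^3}{2p-2-pu},\qquad w_m=\frac{2(3-u)u^{p+2}}{2p-2-pu},\qquad 0\le u<2-\frac2p.\tag{2.10}$$

If $w<w_m$, some equatorial $\varphi$-circle is timelike. If $w\ge w_m$, there is no CTC of any shape, for three reasons.

- A horizon is a connected null level set of $r$. Future-directed timelike curves cross it in one direction only, so a CTC cannot meet it.
- Where $\Delta<0$, the gradient of $r$ is timelike, so $r$ is strictly monotone along timelike curves.
- Where $\Delta>0$, Eqs. (2.7) and (2.8) give $g^{tt}\le0$. The gradient of $t$ is nonzero and causal, so $t$ is strictly monotone along timelike curves.

The spacetime is therefore a black hole without CTCs if and only if

$$\boxed{w_m(a)\le w\le w_c(a).}\tag{2.11}$$

At $w=w_m$ a closed null curve remains.

On $0\le a\le1$, $w_c$ decreases strictly to zero and $w_m$ increases strictly from zero. The two curves cross exactly once, at some $a_{\max}<1$. Their maximizers satisfy $r_c>1$ and $u<1$, so $w_c$ increases with $p$ and $w_m$ decreases with $p$. Hence $a_{\max}$ increases with $p$. As a check, the value $a_{\max}=0.913141$ found in [11] for $p=4$ gives $0.26175$ in both (2.3) and (2.10).

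For large $p$, let $W$ be the Lambert function, and put $\sqrt{1-a^2}=\kappa/p$ with $\kappa=W(2p)+\tau$ and $\tau$ fixed. Substituting $r=1+(\kappa-z)/p$ and using $\kappa^2/p\to0$ gives

$$w_c\sim p^{-2}\max_{0\le z\le\kappa}e^{\kappa-z}z(2\kappa-z)\sim\frac{4e^{\tau}}{ep}.$$

The bracket in (2.9) is at most $4(1-u)$ on $[0,1]$. It is asymptotic to $4/p$ at $u=1-1/p$, the maximizer of $u^{p-1}(1-u)$. Thus $w_m\sim4/(ep)$ and $w_c/w_m\to e^\tau$, which yields

$$p\sqrt{1-a_{\max}^2}=W(2p)+o(1).\tag{2.12}$$

In particular, $a_{\max}\to1$.

## III. Null Geodesics

### A. The Shadow

Consider a distant observer at inclination $\theta_o$, with Bardeen's screen coordinates $(\alpha,\beta)$ [14]. The impact parameters are $\xi=-\alpha\sin\theta_o$ and $\eta=\beta^2+(\alpha^2-a^2)\cos^2\theta_o$. The radial potential $R=(P-a\xi)^2-\Delta[\eta+(\xi-a)^2]$ becomes

$$R=(P+s\alpha)^2-\rho^2\Delta,\qquad s=a\sin\theta_o,\qquad \rho^2=(\alpha+s)^2+\beta^2.$$

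At fixed $r$, the curves $R=0$ are conics, as in [10].

The shadow $S$, including its boundary, is the set on which $R\ge0$ for all $r\ge r_+$. On this set $P+s\alpha$ cannot vanish outside the horizon: that would force $\rho=0$, and then $P+s\alpha=P-s^2>0$. Therefore

$$S=\{\Phi\le0\},\qquad \Phi(\alpha,\beta)=\max_{P\ge P_+}\left[\rho\sqrt{\Delta}-P-s\alpha\right].\tag{3.1}$$

The function $\Phi$ is convex, and at the point $O=(-s,0)$ it equals $s^2-P_+\le-1$.

Equation (3.1) involves only the projected spin $s$ and the function $\Delta(P)$. It lets us compare black holes of *different spins and inclinations*. At equal $s$,

$$P_+^{(1)}\le P_+^{(2)}\ \text{ and }\ \Delta_1(P)\ge\Delta_2(P)\text{ for }P\ge P_+^{(2)}\quad\Longrightarrow\quad S_1\subset S_2.\tag{3.2}$$

If both inequalities are strict, then $\rho\sqrt{\Delta_2}<P+s\alpha$ on $S_1$ for every $P\ge P_+^{(2)}$. In that case $S_1$ lies in the interior of $S_2$. For example, the shadow shrinks strictly as $w$ grows.

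Since $\Delta(P)$ is convex, it is the supremum of its tangent lines $c(P-P_0)$, which have $c>0$ and $P_0\ge P_+$. When $P_0+s\alpha\ge0$, the infimum of $(P+s\alpha)^2/(P-P_0)$ over $P>P_0$ is $4(P_0+s\alpha)$. Hence

$$S=\{P_++s\alpha\ge0\}\cap\bigcap_{\rm tangents}\left\{\rho^2\le\frac4c(P_0+s\alpha)\right\}.\tag{3.3}$$

So $S$ has the form $\beta^2\le B(\alpha)$ on an interval $[\alpha_-,\alpha_+]$, with $B+\alpha^2$ concave. If $\alpha_0$ maximizes $B$, concavity gives

$$(\alpha-\alpha_-)(\alpha_+-\alpha)\le B(\alpha)\le B(\alpha_0)-(\alpha-\alpha_0)^2.$$

Thus $S$ contains a disk of diameter $d_-=\alpha_+-\alpha_-$ and lies in a disk of diameter $d_+=2\sqrt{B(\alpha_0)}$. The horizontal and vertical diameters $d_-\le d_+$ are therefore the smallest and largest projected diameters. These are the critical-curve versions of the observables used in photon ring tests [15].

### B. The Kerr Family

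Let $K(b,\sigma)$ be the Kerr shadow of unit mass, spin $b$ and projected spin $\sigma$, with $0\le\sigma\le b\le1$. Write $d_\pm(b,\sigma)$ for its diameters. For Kerr,

$$\Delta_b(P)=P-2\sqrt{P-b^2},\qquad P\ge2+2\sqrt{1-b^2}.\tag{3.4}$$

This function is convex, so Section III A applies. By (3.2), $K(b,\sigma)$ shrinks strictly as $b$ increases at fixed $\sigma$.

The tangent at $r=3$ has $c=2/3$ and $P_0=(9-b^2)/2$. By (3.3), $K(b,\sigma)$ lies in the disk

$$(\alpha-2\sigma)^2+\beta^2\le27-3(b^2-\sigma^2).\tag{3.5}$$

For $\sigma=b$, the point $(2b,3\sqrt3)$ has $R=(r-3)^2(r^2+6r-3b^2)\ge0$ on $r\ge1$. This recovers the known value $d_+(b,b)=6\sqrt3$.

The sets $K(b,\sigma)$ are uniformly bounded, and $\Phi$ is jointly continuous, convex and at most $-1$ at $O$. The shadows therefore vary continuously over the closed parameter triangle.

For $b=1$, put $z=\sqrt\Delta=r-1$. Condition (3.1) reads $(\rho-2)z\le z^2+2+\sigma\alpha$ for all $z\ge0$. It is equivalent to

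$$2+\sigma\alpha\ge0,\qquad\rho\le2+2\sqrt{2+\sigma\alpha}.\tag{3.6}$$

This is the convex hull of a Cartesian oval, as found in [16]. Setting $\alpha=\sigma+z$ gives

$$\tfrac14d_+(1,\sigma)^2=\max_{z\ge0}\left[12+8\sqrt{2+\sigma^2+\sigma z}-z^2\right],$$

which increases strictly with $\sigma$. Setting $\beta=0$ gives

$$d_-(1,\sigma)=\begin{cases}4+2\sqrt{2+2\sigma}+2\sqrt{2-2\sigma},&\sigma\le\sqrt3-1,\\[2pt] 2+\sigma+2/\sigma+2\sqrt{2+2\sigma},&\sigma\ge\sqrt3-1.\end{cases}$$

The first branch is decreasing. On the second, $\sigma^2\partial_\sigma d_-=\sigma^2+\sigma^2\sqrt{2/(1+\sigma)}-2$, which increases to zero at $\sigma=1$. Hence $d_-(1,\sigma)$ decreases to $d_-(1,1)=9$.

To bound the area $A$, use the polar angle $\psi$ about $O$ and put $\mu=1+\sigma\cos\psi$. The set (3.6) contains the region $\rho\le2\mu+2\sqrt{\mu^2+1-\sigma^2}$. Averaging over $\psi$, and applying the triangle inequality to the vectors $(\mu^2,\mu\sqrt{1-\sigma^2})$, gives

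$$\frac A\pi\ge12+8\left\langle\mu\sqrt{\mu^2+1-\sigma^2}\right\rangle\ge12+8\sqrt{2+\sigma^4/4}\ge(2+2\sqrt2)^2.\tag{3.7}$$

Equality holds at $\sigma=0$. This agrees with the extremal Kerr areas computed in [17].

### C. Comparison with Kerr at Equal Mass

The QIRK radial function can be written in the Kerr form (3.4) with a running spin:

$$\Delta=P-2\sqrt{P-a_{\rm eff}^2},\qquad a_{\rm eff}^2(r)=a^2+r^2(1-G^2).$$

By (2.6), $a<a_{\rm eff}(r)\le a_*\equiv a_{\rm eff}(r_+)$ throughout the exterior. The horizon condition gives

$$a_*^2=1-\left(P_+/2-1\right)^2.$$

Since $P_+>2$, we have $a_*<1$ and $P_+=2+2\sqrt{1-a_*^2}$. So $a_*$ is the spin of the Kerr black hole with the same mass and the same event horizon area $4\pi P_+$. Applying (3.2) twice yields

$$\boxed{K(a_*,s)\subset S\subset\operatorname{int}K(a,s),\qquad a<a_*<1.}\tag{3.8}$$

This holds for every QIRK black hole, including the extremal ones.

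We also need an estimate for small $w$ that is uniform in the spin. Let $\Delta_K$, $r_K$ and $\Phi_K$ refer to Kerr with spin $a$. By (2.4),

$$0<\Delta-\Delta_K=\frac{2rw}{r^pP+w}<w.$$

For $r\ge r_K$ this gives $\sqrt\Delta\le\sqrt{\Delta_K}+\sqrt w$. For $r_+\le r\le r_K$ it gives $\Delta<w$ and $(r_K-r)^2\le-\Delta_K<w$, so that $r_K^2-r^2\le4\sqrt w$. Hence $\Phi\le\Phi_K+(\rho+4)\sqrt w$.

By (3.5), $\rho<9$ on $K(a,s)$. If this set is contracted about $O$ by a factor $\lambda$, convexity gives $\Phi_K\le-(1-\lambda)$ on the result. For $w<1/169$ we conclude that

$$O+(1-13\sqrt w)\,[K(a,s)-O]\subset S\subset K(a,s).\tag{3.9}$$

## IV. QIRK Black Hole with a Thin Accretion Disk

Consider a steady thin disk with no torque at the innermost stable circular orbit (ISCO). It emits Killing energy at the rate $\dot M(1-E_I)$, where $E_I$ is the specific energy at the ISCO [18]. In this section, negative $a$ denotes retrograde motion.

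Define

$$D=\frac{\Delta}{r^2},\qquad j=\frac ar,\qquad v^2=\frac Gr-G',\qquad y=v-j.$$

Convexity gives $\Delta\le(r^2-r_+^2)\,d\Delta/dP$. Therefore $v^2-j^2=d\Delta/dP-D>0$ outside the horizon. Taking $v>0$, we have $y>0$ for both senses of rotation.

Equatorial geodesics obey $\dot r^2=V=(E-ax/r^2)^2-D(1+x^2/r^2)$, with $x=L-aE$. The circular orbits, $V=V'=0$, have

$$E=\frac{D+jy}{\sqrt N}=\sqrt N+\frac{vy}{\sqrt N},\qquad x=\frac{ry}{\sqrt N},\qquad N=D-y^2.\tag{4.1}$$

They are timelike when $N>0$. Using $rD'=2(v^2-j^2)$ and $r(v^2)'=-v^2-rG''$, we obtain

$$r^2V''=-\frac{2v^2T}{N},\qquad r\frac{dE}{dr}=\frac{v^2T}{2N^{3/2}},\qquad T=D\left(1-\frac{rG''}{v^2}\right)-4y^2.\tag{4.2}$$

Stability means $T>0$. For Kerr, $T$ reduces to the familiar $1-6/r+8ar^{-3/2}-3a^2/r^2$.

Let $(r_I,\infty)$ be the maximal exterior interval on which $N>0$ and $T>0$, and let $E_I$ be the limit of $E$ at $r_I$. If $w<w_c$, then $N<0$ near the horizon, so $r_I>r_+$. Since $E$ increases to 1 on the interval, (4.1) forces $N(r_I)>0$. Hence $T(r_I)=0$.

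Now vary $w$ at fixed $r$ and $a$. Put $h=-\partial_wG=r^pP/(r^pP+w)^2>0$. With $G\ge5/6$ and $n\ge4$,

$$\partial_wD=\frac{2h}{r},\qquad\partial_wv^2=-\frac hr\left[1+n(2G-1)\right]\le-\frac{11h}{3r},\tag{4.3}$$

$$\partial_w(-G'')=\frac h{r^2}\left\{n^2[1-6G(1-G)]+(n-rn')(2G-1)\right\}>0.\tag{4.4}$$

So $D$ and the nonnegative quantity $-G''$ increase with $w$, while the positive quantities $v$ and $y$ decrease. Both $N$ and $T$ therefore increase strictly. Differentiating (4.1) and using (4.3) also gives

$$2N^{3/2}\partial_wE=[D-y(y+v)]\,\partial_wD+D\,\partial_wv^2<0.\tag{4.5}$$

Take $0\le w_1<w_2\le w_c$. At $w_2$, both $N$ and $T$ are positive for all $r\ge r_I(w_1)$. It follows that $r_I(w_2)<r_I(w_1)$ and

$$E_I(w_2)<E\big(r_I(w_1);w_2\big)<E_I(w_1).$$

For every $p$, every spin and both senses of rotation, we have proved that

$$\boxed{r_I\text{ strictly decreases with }w,\qquad 1-E_I\text{ strictly increases with }w.}\tag{4.6}$$

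The same trend in efficiency was reported for a different, static black hole in [19].

There is no conflict with the dimming found in [11]. As explained there, that effect comes from prescribing the emissivity as a decreasing function of $r/r_+$. When the accretion rate is held fixed, the quantum correction increases the total emitted power.

## V. Constraints from EHT Observations

We use the diameters $d_\pm$ and the Schwarzschild deviation $\delta=\sqrt{A/(27\pi)}-1$. By (3.8), $S$ strictly encloses $K(1,s)$ and lies strictly inside $K(a,s)$. Section III B then gives

$$\boxed{9<d_-\le d_+<6\sqrt3,\qquad\frac{d_+}{d_-}<\frac2{\sqrt3},\qquad\frac{2+2\sqrt2}{3\sqrt3}-1<\delta<0.}\tag{5.1}$$

The lower limit on $\delta$ is approximately $-0.0708$.

These constants are optimal even within the CTC-free region (2.11). As $a,w\to0$, we have $a_*\to0$, and the Schwarzschild values are approached. For $a=a_{\max}$ and $p\to\infty$, Eqs. (2.12) and (3.8) make $S$ converge to the extremal Kerr shadow. The face-on and edge-on views give the remaining limits.

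The two diameters can also be matched simultaneously by one Kerr black hole. Fix a QIRK shadow with diameters $d_\pm$. By (3.8),

$$d_+(1,s)<d_+<6\sqrt3=d_+(1,1),\qquad d_-(1,s)<d_-.$$

There is therefore a unique $\sigma_1\in(s,1)$ with $d_+(1,\sigma_1)=d_+$. For $0\le\sigma\le\sigma_1$,

$$d_+(1,\sigma)\le d_+<d_+(\sigma,\sigma).$$

Since $d_+(b,\sigma)$ is continuous and strictly decreasing in $b$, the equation $d_+(b,\sigma)=d_+$ has a unique continuous solution $b(\sigma)\in(\sigma,1]$. This solution equals 1 only at $\sigma_1$.

At $\sigma=0$ the Kerr shadow is round, so $d_-(b(0),0)=d_+\ge d_-$. At the other end, $d_-(1,\sigma_1)\le d_-(1,s)<d_-$. By continuity, the horizontal diameter equals $d_-$ at some $\sigma<\sigma_1$. Hence, for every QIRK black hole and every inclination,

$$\boxed{(d_+,d_-)=\big(d_+(b,\sigma),\,d_-(b,\sigma)\big)\quad\text{for some }0\le\sigma<b<1.}\tag{5.2}$$

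Even exact measurements of the mass, the distance and both diameters cannot distinguish a QIRK black hole from Kerr. One needs the spin, the inclination or finer information about the contour.

This property does not follow from energy conditions. An extremal Reissner–Nordström black hole has shadow diameter 8, which no Kerr black hole of the same mass can reproduce.

### A. Separate Constraints from M87\* and Sgr A\*

The measured deviations, as collected in [11] from [12,13], are:

| Source | $\delta$ at $1\sigma$ |
|---|---|
| M87\* | $-0.01\pm0.17$ |
| Sgr A\* (VLTI) | $-0.08\pm0.09$ |
| Sgr A\* (Keck) | $-0.04^{+0.09}_{-0.10}$ |

Each interval contains the entire range (5.1). The M87\* limit of about $4/3$ on the axial ratio [12] also exceeds $2/\sqrt3$. These observables therefore exclude no QIRK black hole at any $p$, spin or inclination. For $\delta$, this extends the cases plotted in [11] to the whole family.

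The band in [11] comes from the angular diameter, evaluated at fixed central values of the mass and distance. The mass uncertainties quoted there are at least 10%. They exceed the full 7.1% range of shadow sizes, so the band depends on holding the masses fixed.

### B. Joint Constraints from M87\* and Sgr A\*

Lighter black holes are more sensitive to a fixed short-distance correction, as noted in [5,20]. Here this observation gives an exact bound.

Take two black holes with mass ratio $q=M_1/M_2<1$. Equation (2.1) gives $w_2=q^{2p+2}w_1$, so their constraints cannot be overlaid in one $(a,w)$ plane. The horizon of the lighter one requires

$$w_1\le w_c(0)=2^{p+2}\max_{0\le z\le1}z^{p+1}(1-z).$$

The last maximum decreases with $p$. For $p=4$, $w_c(0)=C\equiv3125/729$. Consequently

$$w_2\le C\,q^{10}(2q^2)^{p-4}.\tag{5.3}$$

Equality holds for $p=4$ when the lighter black hole is nonrotating and extremal.

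The masses adopted in [11] are $4.0^{+1.1}_{-0.6}\times10^6M_\odot$ and $(6.5\pm0.7)\times10^9M_\odot$. Throughout these ranges $q<10^{-3}$. For every $p$, every $\widetilde\omega$ and all spins, therefore,

$$\boxed{w_{\rm M87^*}<4.3\times10^{-30}.}\tag{5.4}$$

By (3.9), the shadow of M87\* then agrees with the Kerr shadow of the same spin and inclination to a relative accuracy of $3\times10^{-14}$.

## VI. Closed Timelike Curves in Observed Black Holes

Suppose that the heavier black hole has spin $a_2$ and no CTCs. Equations (2.9) and (2.11) require $a_2^2(2-u)\le u^3+w_2u^{1-p}$ for all $u>0$. Inserting (5.3) gives

$$a_2^2\le\frac{u^3+Cq^{10}u^{-3}}{2-u}\qquad\text{for every }2q^2\le u<2.\tag{6.1}$$

Both $p$ and $\widetilde\omega$ have dropped out.

For $q\le1/4$, the choice $u^3=\sqrt C\,q^5$ satisfies $2q^2\le u<0.13$. It yields

$$a_2<\tfrac32\,q^{5/2}.\tag{6.2}$$

The exponent is optimal, and the constant cannot be lowered below $C^{1/4}>1.43$. Indeed, for $p=4$, Eq. (2.9) gives $w_m\le a^4$. If $a_1=0$ and $w_1=C$, every $a_2\le C^{1/4}q^{5/2}$ is then free of CTCs.

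For the two EHT sources, (6.2) shows that M87\* can be free of CTCs only if

$$\boxed{a_{\rm M87^*}<5\times10^{-8}.}\tag{6.3}$$

Nonrotating models of M87\* are disfavoured because their jets are too weak [21]. That inference depends on accretion modelling, although its use of a Kerr exterior is consistent with (5.4).

Even a mass ratio near one half is restrictive. For $q\le0.6$, taking $u=0.72$ in (6.1) gives $a_2<0.59$. The merger GW250114 had a component of about $32M_\odot$ and a remnant of about $63M_\odot$ with spin $0.68\pm0.01$ [22], which violates this bound. Those parameters were inferred with general relativistic waveforms, so this is supporting evidence only.

The estimate in [3] already indicated that, at fixed $\widetilde\omega$, CTCs are removed for sufficiently small masses. Equation (6.2) shows that increasing $\widetilde\omega$ cannot extend this to the observed population. A value large enough to remove the CTCs of an appreciably rotating M87\* also removes the horizon of Sgr A\*.

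## VII. Conclusion

We have determined the viable QIRK parameter region exactly for every exponent. Throughout the black hole family, the two principal shadow diameters are those of a Kerr black hole of the same mass, and the diameters and area lie in the optimal ranges (5.1). The quantum correction moves the ISCO inward and raises the efficiency of a thin disk.

The mass ratio of the two EHT sources is far more restrictive than their shadow sizes. It gives $w<4.3\times10^{-30}$ for M87\*, and it allows that black hole to be free of CTCs only for spins below $5\times10^{-8}$.

The joint bounds assume that Sgr A\* has a horizon and that $p$ and $\widetilde\omega$ are constants, as in the definition of the model. They do not cover the more general area-dependent scale identifications mentioned in [3]. The shadow results concern the critical curve, and their extension to photon rings of finite order remains open.

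## References

[1] B. Carter, Phys. Rev. **174**, 1559 (1968).

[2] A. Bonanno and M. Reuter, Phys. Rev. D **62**, 043008 (2000).

[3] C.-M. Chen, Y. Chen, A. Ishibashi and N. Ohta, *Quantum improved regular Kerr black holes*, arXiv:2308.16356.

[4] Z. Li and C. Bambi, arXiv:1309.1606; N. Tsukamoto, Z. Li and C. Bambi, arXiv:1403.0371.

[5] A. Held, R. Gold and A. Eichhorn, *Asymptotic safety casts its shadow*, arXiv:1904.07133.

[6] L. A. Sánchez, *Shadow of a renormalization group improved rotating black hole*, arXiv:2408.00226.

[7] *Shadow of rotating black holes with consistent thermodynamics*, arXiv:2510.00708.

[8] C.-H. Hsiao, L. Yuan and Y. Wan, arXiv:2609.25258.

[9] H.-P. Yan, X.-Q. Li and X.-J. Yue, arXiv:2611.12050.

[10] G. N. Wong and A. Mummery, arXiv:2611.14625.

[11] L.-M. Cao, L.-Y. Li and X.-Y. Liu, *Image of quantum improved regular Kerr black hole and parameter constraints from EHT observations*, arXiv:2410.15745.

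[12] EHT Collaboration, Astrophys. J. Lett. **875**, L1 and L6 (2019).

[13] EHT Collaboration, Astrophys. J. Lett. **930**, L12 and L17 (2022).

[14] J. M. Bardeen, in *Black Holes*, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, 1973), p. 215.

[15] H. Paugnat, A. Lupsasca, F. H. Vincent and M. Wielgus, arXiv:2206.02781.

[16] S. E. Gralla and A. Lupsasca, Phys. Rev. D **102**, 124003 (2020).

[17] X.-H. Feng and H. Lü, *On the size of rotating black holes*, arXiv:1911.12368.

[18] D. N. Page and K. S. Thorne, Astrophys. J. **191**, 499 (1974).

[19] A. Urmanov, H. Chakrabarty and D. Malafarina, arXiv:2504.12072.

[20] K. Glampedakis and G. Pappas, *Can supermassive black hole shadows test the Kerr metric?*, arXiv:2102.13573.

[21] EHT Collaboration, Astrophys. J. Lett. **875**, L5 (2019).

[22] LIGO, Virgo and KAGRA Collaborations, arXiv:2509.08054.
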